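# Many-body phase diagram of a dilute spin-orbit-coupled Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stripe and plane-wave phases of a Bose gas with equal Rashba and Dresselhaus couplings are usually obtained from a variational ansatz in Gross–Pitaevskii theory. We derive them from the many-body Hamiltonian, in the thermodynamic limit at low density, for arbitrary repulsive radial potentials of finite range, hard cores included. We prove that two threshold scattering amplitudes fix the energy and select the phase. The fringe contrast and the spin polarization take sharp values in single-shot images, on scales up to any fixed multiple of the healing length. The accepted density-independent formula for the critical Raman coupling is not the true low-density limit. It receives a universal correction of relative order $k_0a$, which we calculate. For nearly equal scattering lengths the correction factor is $1+\pi k_0a/4$, while for vanishing interspecies repulsion the shift has the opposite sign.

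## 1. Introduction

Raman lasers can couple the spin of an ultracold atom to its motion [1]. The resulting dispersion has two degenerate minima, and the interactions decide how a Bose gas occupies them. The gas may fill one minimum and become spin polarized, or fill both and develop density stripes. The stripes are a form of supersolid order and have been detected by Bragg scattering [2,3].

The standard description is due to Ho and Zhang [4] and to Li, Pitaevskii and Stringari [5], and is developed in the review by Li, Martone and Stringari [6]. It minimizes the Gross–Pitaevskii energy over superpositions of two plane waves. At low density it places the transition between the stripe and plane-wave phases at the Raman coupling

$$\Omega_{\rm MF}=2k_0^2\sqrt{\frac{2\gamma}{1+2\gamma}},\qquad \gamma=\frac{a-a'}{a+a'}. \tag{1}$$

Here $k_0$ is the recoil momentum, and $a$ and $a'$ are the intraspecies and interspecies scattering lengths.

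Later work has added higher harmonics [7,8] and quantum and thermal fluctuations [9–11]. Fixed-phase Monte Carlo calculations found that correlations enlarge the stripe region [12]. Equation (1) remains the accepted low-density value [13]. To our knowledge, neither this value nor the two phases have been derived from the many-body Hamiltonian in the thermodynamic limit.

Two other lines of research are close to ours. The idea that ladder amplitudes select a condensate among degenerate minima comes from quantum magnetism [14], and has been applied to Rashba-type couplings [15]. The zero-range two-body problem with Raman coupling was solved in Refs. [16,17], with emphasis on bound states and resonances. On the rigorous side, the energy of a dilute gas without spin-orbit coupling is known for one component [18,19] and for mixtures [20]. We borrow the division into boxes from Lieb and Yngvason [19], and the use of leftover kinetic energy to prove condensation from Lieb and Seiringer [21]. Their treatment of collisions relies on Dyson's lemma for the Laplacian, which we replace by an inequality suited to the spin-orbit Hamiltonian.

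Section 2 states the many-body results, Eqs. (13) and (15). They are proved in Secs. 3 and 4. Section 5 locates the transition and obtains the formula (39) that replaces Eq. (1). Section 6 discusses what remains open, and the Appendix evaluates the required integrals.

## 2. Ground-state Phase Diagram

### 2.1. Single-particle picture

With $\hbar$ and the atomic mass set to one, the single-particle Hamiltonian is

$$h_0^{\rm SO}=\tfrac12\left[(p_x-k_0\sigma_z)^2+p_\perp^2\right]+\tfrac{\Omega}{2}\sigma_x+\tfrac{\delta}{2}\sigma_z . \tag{2}$$

Unless otherwise stated we take $0<\Omega<2k_0^2$. We write $s=\Omega/2k_0^2=\sin2\theta$, $c=\sqrt{1-s^2}=\cos2\theta$ and $k_1=ck_0$. Multiplying out the Pauli matrices gives the factorization

$$h_0^{\rm SO}=\varepsilon_0+\tfrac12\mathbf D^\dagger\!\cdot\mathbf D+\tfrac\delta2\sigma_z,\qquad \mathbf D=\mathbf p-k_0(\sigma_z+is\sigma_y)\,\hat{\mathbf e}_x , \tag{3}$$

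with $\varepsilon_0=-\Omega^2/8k_0^2$. We call $\frac12|\mathbf D\psi|^2$ the kinetic energy density. It is local and nonnegative, so space can be divided into regions with no localization error.

The operator $\mathbf D$ annihilates the states at the two minima,

$$u_+=\begin{pmatrix}\cos\theta\\-\sin\theta\end{pmatrix}e^{ik_1x},\qquad u_-=\begin{pmatrix}\sin\theta\\-\cos\theta\end{pmatrix}e^{-ik_1x}. \tag{4}$$

They satisfy $u_+^\dagger u_-=se^{-2ik_1x}$, $u_\pm^\dagger\sigma_zu_\pm=\pm c$ and $u_+^\dagger\sigma_zu_-=0$.

Any spinor can be written as $\psi=\phi_+u_++\phi_-u_-$, and then $i\mathbf D\psi=u_+\nabla\phi_++u_-\nabla\phi_-$. The Gram matrix of $u_\pm$ has eigenvalues $1\pm s$ at every point. Hence $|\psi|$ and $|\mathbf D\psi|$ are comparable to $|\phi|$ and $|\nabla\phi|$, and the usual Poincaré and Sobolev inequalities apply to $\mathbf D$.

Let $Q$ be a cube whose side $R$ is a multiple of $\pi/k_1$. The functions $u_\pm$ are orthogonal on $Q$, and we denote by $P_Q$ the projector on their span. For any $\psi$ on $Q$, with no boundary condition, and any subset $A\subset Q$,

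$$\|(1-P_Q)\psi\|_2\le C\|\mathbf D\psi\|_{6/5}\le CR\|\mathbf D\psi\|_2 , \tag{5}$$

$$\int_A|\psi|^2\le C|A|^{2/3}\left(\|\mathbf D\psi\|_2^2+R^{-2}\|\psi\|_2^2\right). \tag{6}$$

Throughout, $C$ denotes constants independent of the density and of the sizes of the regions.

### 2.2. Two-body scattering at threshold

The atoms interact through a potential $V(\mathbf r)$, with $\mathbf r=\mathbf r_1-\mathbf r_2$, which is diagonal in the spins. Its entries $V_{\uparrow\uparrow}=V_{\downarrow\downarrow}$ and $V_{\uparrow\downarrow}=V_{\downarrow\uparrow}$ are radial, take values in $[0,\infty]$, and vanish for $r>r_0$. Their ordinary scattering lengths are $a>0$ and $a'\ge0$. No condition is placed on $k_0r_0$ until Sec. 5.2.

The energy density of a pair is

$$e[\psi]=\tfrac12|\mathbf D_1\psi|^2+\tfrac12|\mathbf D_2\psi|^2+\psi^\dagger V\psi , \tag{7}$$

and $e[\psi,\psi']$ is the associated sesquilinear expression. There are three bosonic states at threshold: $\Phi_\pm=u_\pm\otimes u_\pm$ and $\Phi_0=(u_+\otimes u_-+u_-\otimes u_+)/\sqrt2$. Their total momenta are $\pm2k_1$ and $0$. We define their scattering amplitudes by

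$$T_\alpha=\inf_w\int d\mathbf r\;e[\Phi_\alpha-w], \tag{8}$$

where $w$ is symmetric under exchange, has the total momentum of $\Phi_\alpha$, and has compact support in $\mathbf r$. Parity combined with a spin flip gives $T_+=T_-\equiv T_\parallel$. We write $T_0\equiv T_\times$.

By the Sobolev inequality, the kinetic energy of $w$ controls its $L^6$ norm in $\mathbf r$. Weak compactness and Fatou's lemma then give a minimizer $\psi_\alpha=\Phi_\alpha-w_\alpha$ with $w_\alpha\in L^6$. Allowing such functions does not lower the infimum, because they can be cut off at large $r$ at vanishing cost.

We have $T_\alpha>0$, since otherwise $w_\alpha=0$ and $V\Phi_\alpha=0$. The same compactness argument shows that the amplitudes of the truncated potential $\min(V,V_0)$ increase to $T_\alpha$ as $V_0\to\infty$. For bounded $V$, stationarity gives

$$\left(\tfrac12\mathbf D_1^\dagger\!\cdot\mathbf D_1+\tfrac12\mathbf D_2^\dagger\!\cdot\mathbf D_2+V\right)\psi_\alpha=0,\qquad T_\alpha=\int d\mathbf r\;e[\psi_\alpha,\Phi_\alpha]. \tag{9}$$

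Finally, let $\psi$ and $\psi'$ have finite energy in channels $\alpha$ and $\alpha'$. Their mixed density is integrable in $\mathbf r$, and oscillates with the center of mass if $\alpha\ne\alpha'$. For a large cube $Q$, therefore,

$$\frac1{|Q|}\int_{Q\times Q}e[\psi,\psi']\longrightarrow\delta_{\alpha\alpha'}\int d\mathbf r\;e[\psi,\psi']. \tag{10}$$

### 2.3. Many-body ground state

We consider $N$ bosons in a hard-wall cube of volume $N/n$, with Hamiltonian

$$H=\sum_jh_0^{\rm SO}(j)+\sum_{i<j}V(\mathbf r_i-\mathbf r_j). \tag{11}$$

The detuning competes with the interactions when it is of order $n$, so we set $\delta=\nu n$. We always take $N\to\infty$ at fixed $n$ first, and then $n\to0$ at fixed $k_0$, $\Omega$, $\nu$ and $V$. Define

$$F(X,Y)=\tfrac14T_\parallel(X^2+Y^2)+\tfrac14T_\times(X^2-Y^2)+\tfrac12\nu cY . \tag{12}$$

Our first result is that the ground-state energy obeys

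$$\frac EN=\varepsilon_0+nF_*+o(n),\qquad F_*=\min_{|m|\le1}F(1,m). \tag{13}$$

From now on $m$ denotes a minimizer.

The second result describes single-shot measurements of positions and spins. Divide the container into cubes $B$ of side $L$, where $nL^3\to\infty$ and $nL^2$ stays bounded. Thus $L$ may be any fixed multiple of the healing length. Consider the commuting observables

$$X_B=\frac{N_B}{nL^3},\qquad \Sigma_B=\frac1{nL^3}\sum_{j\in B}\sigma_{z,j},\qquad \rho_B=\frac1{nL^3}\sum_{j\in B}e^{2ik_1x_j}, \tag{14}$$

where $N_B$ is the number of atoms in $B$. The fringe contrast is $2|\rho_B|$. We exclude only the degenerate point $T_\parallel=T_\times$, $\nu=0$. Then every ground state, and every state within $o(n)$ per particle of the ground-state energy, satisfies

$$\overline{\Big\langle\,|X_B-1|+\big||\Sigma_B|-c|m|\big|+\big|2|\rho_B|-s\sqrt{1-m^2}\big|\,\Big\rangle}\longrightarrow0 . \tag{15}$$

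The bar denotes the average over the cubes. When the minimizer is unique, $\Sigma_B$ itself tends to $cm$. At zero detuning there are three cases.

**(I) Stripe phase.** If $T_\times<T_\parallel$, then $m=0$. Almost every cube is unpolarized and shows fringes of period $\pi/k_1$ and contrast $\Omega/2k_0^2$. Minimizing (12) at $\nu\neq0$ shows that the fringes survive up to a detuning $\delta_c$, with

$$\delta_c=\frac{n(T_\parallel-T_\times)}{c},\qquad \langle\sigma_z\rangle\to-c\,\frac{\delta}{\delta_c}\quad\text{for }|\delta|\le\delta_c . \tag{16}$$

**(II) Plane-wave phase.** If $T_\times>T_\parallel$, then $m=\pm1$. Almost every cube has polarization $+c$ or $-c$, and the fringes are absent.

**(III) Single-minimum phase.** For $\Omega\ge2k_0^2$ no selection is needed. A scalar Jastrow state with all spins at $\sigma_x=-1$ has an energy per particle within $O(n)$ of the bottom of the band [18]. Since $V\ge0$, the one-body distribution of a ground state must concentrate at the unique minimum, $\mathbf p=0$ and $\sigma_x=-1$.

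## 3. Ground-state Energy

### 3.1. Upper bound

Let $u=\sqrt{(1+m)/2}\;u_++\sqrt{(1-m)/2}\;u_-$, and expand $u\otimes u=\sum_\alpha\zeta_\alpha\Phi_\alpha$. Choose functions $w'_\alpha$ that realize (8) within $\epsilon$ and are supported in $r<R_1$, with $R_1>r_0$. The pair function $\psi=\sum_\alpha\zeta_\alpha(\Phi_\alpha-w'_\alpha)$ equals $u\otimes u$ for $r\ge R_1$.

Spin-dependent pair factors do not commute, so we suppress close triples. Let $\Theta$ be the product, over all triples of atoms, of a Lipschitz function of the diameter of the triple. This function rises from $0$ for diameters below $2R_1$ to $1$ above $3R_1$. Where $\Theta\ne0$, each atom has at most one neighbor within $R_1$, so the atoms form clusters of size one or two. We take the symmetric state

$$\Psi_N=\Theta\prod_j\varphi(\mathbf r_j)\;\bigotimes_{\rm singles}u\;\bigotimes_{\rm pairs}\psi , \tag{17}$$

where $\varphi$ falls from $1$ to $0$ in a layer of fixed width at the walls.

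Write $Z_k=\|\Psi_k\|^2$ for the same construction with $k\le N$ atoms. Adding an atom farther than $3R_1$ from all others multiplies $|\Psi|^2$ by $\varphi^2|u|^2$, and $|u|^2$ has mean one. Hence

$$Z_k\ge Z_{k-1}\,\frac Nn\,(1-Cn). \tag{18}$$

Deleting whole clusters can only increase $\Theta$. Any local quantity belonging to clusters with $k$ atoms in total is therefore bounded by its $k$-body integral times $\binom Nk Z_{N-k}/Z_N$. We apply this to each term of the energy.

- Singles cost nothing, because $\mathbf Du=0$. By (10) and (18), pairs cost at most $\frac12Nn\left(\sum_\alpha T_\alpha|\zeta_\alpha|^2+\epsilon\right)(1+Cn)$.
- Where $\Theta\neq0$, any ball of radius $3R_1$ holds a bounded number of atoms. Thus $\sum_j|\nabla_j\Theta|^2$ is at most $C$ times a sum over triples of diameter below $3R_1$, each weighted by the remaining factors of $\Theta^2$. The clusters meeting such a triple contain three to six nearby atoms, so this term is $O(Nn^2)$.
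- Gradients of $\varphi$ give a surface term. The cross terms are $O(Nn^{3/2})$ by the Schwarz inequality.
- An atom has a neighbor within $3R_1$ with probability $O(n)$. Otherwise its state is $\varphi u$, restricted to all but a fraction $O(n)$ of the volume. Hence $\langle\sigma_z\rangle=cm+O(n)$.

Since $|\zeta_0|^2=(1-m^2)/2$, these terms add up to $Nn[F(1,m)+\epsilon/2+o(1)]$ at most. This proves the upper bound in (13).

### 3.2. Two atoms in a cell

Let $V$ be bounded, and let $Q$ be a cell whose side $R$ is a multiple of $\pi/k_1$. Let $\hat T_Q$ be the two-body operator with eigenvalue $T_\alpha$ on $\Phi_\alpha$ restricted to $Q\times Q$, and zero on the orthogonal complement. For any $\epsilon>0$ and all sufficiently large $R$, every symmetric $\psi$ satisfies

$$\int_{Q\times Q}e[\psi]\ \ge\ (1-\epsilon)\,R^{-3}\,\langle\psi,\hat T_Q\psi\rangle . \tag{19}$$

This is our substitute for Dyson's lemma.

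To prove it, write $\psi=\Phi_\zeta-w$, where $\Phi_\zeta=\sum_\alpha\zeta_\alpha\Phi_\alpha=(P_Q\otimes P_Q)\psi$. We may assume $|\zeta|=1$. The right side of (19) is then $(1-\epsilon)R^3\sum_\alpha T_\alpha|\zeta_\alpha|^2$, so we may also assume that the left side is at most $CR^3$. The functions $w$ and $\psi$ have the same kinetic energy. Equations (5) and (6) then give, for every $r'>0$,

$$\|w\|^2\le CR^5,\qquad \int_{r\le r'}|w|^2\le Cr'^2R^3 . \tag{20}$$

Put $\psi_\zeta=\sum_\alpha\zeta_\alpha\psi_\alpha$. Positivity of $e[\psi-\psi_\zeta]$ yields

$$e[\psi]\ge2\,{\rm Re}\,e[\psi_\zeta,\Phi_\zeta]-e[\psi_\zeta]-2\,{\rm Re}\,e[\psi_\zeta,w]. \tag{21}$$

By (9) and (10), the first two terms integrate to $R^3\left[\sum_\alpha T_\alpha|\zeta_\alpha|^2+o(1)\right]$.

For the last term choose a cutoff $0\le\vartheta\le1$ with $|\nabla\vartheta|\le C/\sqrt R$. It equals one when $r\le\sqrt R$ and $\mathbf r_1$ is at least $4\sqrt R$ from the faces of $Q$. It vanishes when $r\ge2\sqrt R$ or $\mathbf r_1$ is within $3\sqrt R$ of a face. Then $\vartheta w$ has compact support inside $Q\times Q$, and (9) gives $\int e[\psi_\zeta,\vartheta w]=0$.

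Equation (20) implies $\int e[(1-\vartheta)w]\le CR^3$. The integral of $e[\psi_\zeta]$ over the region $\vartheta\ne1$ is $o(R^3)$, because each $e[\psi_\alpha]$ is integrable in $\mathbf r$. By the Schwarz inequality the last term of (21) integrates to $o(R^3)$, uniformly in $\psi$. This proves (19).

### 3.3. Lower bound

Fix a small $\epsilon$. We truncate $V$ so that the amplitudes change by less than $\epsilon$, which can only lower the energy. We extend the wave function $\Psi$ by zero outside the container and tile space with boxes $b$ of side $\ell$, each made of cells of side $R$. As $n\to0$, $R$ stays fixed and $\bar M=n\ell^3\to1/\epsilon$. The constants $C$ below do not depend on $\epsilon$.

Let $M_b$ be the number of atoms in $b$, and $J_b$ the difference between the occupations of the modes $u_+$ and $u_-$ of that box. All these operators commute. We set $X_b=M_b/\bar M$ and $Y_b=J_b/\bar M$. A box is called crowded if $X_b>\lambda$, where $\lambda$ is a large constant independent of $\epsilon$.

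We denote by $K$ the total kinetic energy, and by $K^{(1)}$ that of the atoms that are alone in their cell. The kinetic and mutual interaction energy of the atoms in doubly occupied cells is $\mathcal E^{(2)}$. The upper bound implies $K\le CnN$ for all states of interest.

**Boxes that are not crowded.** Fix the coordinates and spins of the atoms outside $b$, and suppose that $M\le\lambda\bar M$ atoms are inside. By (19),

$$\mathcal E_b^{(2)}\ge(1-\epsilon)\langle W\rangle,\qquad W=R^{-3}\sum_{i<j}\sum_{Q\subset b}\hat T_Q(i,j)\prod_{l\ne i,j}\mathbb 1(\mathbf r_l\notin Q)\ \ge0 .$$

Write $\Psi=\Psi_0+\Psi_1$ with $\Psi_0=P_b^{\otimes M}\Psi$. Equation (5) gives $\|\Psi_1\|^2\le C\ell^2K_b$. Equation (6) in the box $b$, with $A$ the cell of atom $j$, gives $\langle\Psi_1,W\Psi_1\rangle\le CM^2K_b/R$.

The modes $u_\pm$ are orthogonal on every cell. Therefore

$$\langle\Psi_0,W\Psi_0\rangle=\Big(1-\frac{R^3}{\ell^3}\Big)^{M-2}\ell^{-3}\,\big\langle\Psi_0,\big[F_0(M,J_b)-\tfrac12T_\parallel M\big]\Psi_0\big\rangle ,$$

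where $F_0$ is (12) at $\nu=0$. The bracket counts $T_\parallel$ for each pair in the same mode and $T_\times$ for each pair in different modes.

Since $W\ge0$, we have $\langle W\rangle\ge(1-\epsilon)\langle\Psi_0,W\Psi_0\rangle-\epsilon^{-1}\langle\Psi_1,W\Psi_1\rangle$. Since $J_b$ commutes with $P_b^{\otimes M}$, replacing $\Psi_0$ by $\Psi$ in the last display costs at most $CM^2K_b/\ell$. The number $M$ is at most $2\lambda/\epsilon$, so for $R$ large and then $n$ small,

$$\mathcal E_b^{(2)}\ge\ell^{-3}\big\langle(1-C\epsilon)F_0(M_b,J_b)-\tfrac12T_\parallel M_b\big\rangle-\epsilon K_b . \tag{22}$$

Here the factor $1-C\epsilon$ also accounts for restoring the untruncated amplitudes.

**Crowded boxes.** Let $T_{\min}=\min(T_\parallel,T_\times)$. By (22), a group of $M=\lfloor\lambda\bar M\rfloor$ atoms in a box has energy at least $T_{\min}M^2/4\ell^3$. We split the atoms of a crowded box into such groups and drop the repulsion between groups. Its kinetic plus interaction energy then obeys

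$$\mathcal E_b\ge\tfrac1{16}T_{\min}\,\lambda\,nM_b . \tag{23}$$

We use half of $\mathcal E_b$ in this way and keep the other half to bound $\frac12K_b^{(1)}$.

**Sum over the boxes.** On the range of $P_b$, $\sigma_z$ has matrix ${\rm diag}(c,-c)$. By (5), $\sum_j\langle\sigma_{z,j}\rangle$ differs from $c\sum_b\langle J_b\rangle$ by at most $C\sqrt{N\ell^2K}=o(N)$. This supplies the last term of (12).

The function $X\mapsto\min_{|Y|\le X}F(X,Y)$ is strictly convex. For $T_\parallel>T_\times$ this follows from the strict convexity of $F$. Otherwise the function equals $\frac12T_\parallel X^2-\frac12|\nu|cX$. Let $\mu_*$ be a supporting slope at $X=1$, and define

$$\Delta(X,Y)=F(X,Y)-F_*-\mu_*(X-1)\quad (X\le\lambda),\qquad \Delta(X,Y)=X\quad(X>\lambda).$$

For $|Y|\le X$ we have $\Delta\ge0$, with equality only when $X=1$ and $Y$ is a minimizer in (13).

In units of $n\bar M$, each box contributes at least $F_*+\mu_*(X_b-1)+\Delta-C\epsilon$, apart from the kinetic terms. This follows from (22) if the box is not crowded, and from (23) with $\lambda$ large if it is. The mean of $X_b$ is one, so

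$$\frac{\langle H\rangle}N\ge\varepsilon_0+n\Big[F_*+\overline{\langle\Delta(X_b,Y_b)\rangle}-C\epsilon\Big]+\frac{K^{(1)}}{2N}. \tag{24}$$

Since $\epsilon$ is arbitrary, this completes the proof of (13).

## 4. Stripe Order and Spin Polarization

In this section $o(1)$ denotes a quantity that vanishes when $N\to\infty$, then $n\to0$, and finally $\epsilon\to0$. Let $\mathcal M$ be the set of minimizers in (13). It is a single point or $\{\pm1\}$. Comparing (24) with the upper bound gives

$$K^{(1)}\le C\epsilon\,nN,\qquad \overline{\big\langle|X_b-1|+{\rm dist}(Y_b,\mathcal M)\big\rangle}=o(1). \tag{25}$$

We shrink each cube $B$ to a cube made of whole boxes. This discards a fraction $O(\ell/L)$ of the boxes and, by (25), a fraction $o(1)$ of the atoms. Averaging (25) within $B$ gives $\overline{\langle|X_B-1|\rangle}=o(1)$, which is the first part of (15). In particular, cubes with $X_B>2$ hold a fraction $o(1)$ of the atoms.

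### 4.1. Condensation on the scale of the healing length

Let $N_B^{\rm ex}$ count the atoms of $B$ outside the range of $P_B$. Regard $\Psi$ as a function of one atom with all the others fixed, at most $2nL^3$ of them lying in $B$. The cells that they occupy form a set $A\subset B$ of volume at most $2nR^3L^3$. We apply the first inequality in (5), and then Hölder's inequality separately on $B\setminus A$ and on $A$:

$$\|(1-P_B)\Psi\|^2\le CL^2\int_{B\setminus A}|\mathbf D\Psi|^2+CL^2(nR^3)^{2/3}\int_B|\mathbf D\Psi|^2 .$$

The first integral contributes to $K^{(1)}$. Integrating over the other atoms and summing gives

$$\sum_B\langle N_B^{\rm ex}\rangle\le CL^2\big[K^{(1)}+(nR^3)^{2/3}K\big]+o(1)N=o(1)N , \tag{26}$$

because $nL^2$ is bounded. Almost all atoms of a typical cube thus occupy its two modes $u_\pm$.

### 4.2. Fringe contrast and polarization

Consider $k$ atoms in a region, a one-body projector $P$, and the number $N^{\rm ex}$ of atoms outside its range. If a one-body operator satisfies $\|O\|\le2$ and $POP=0$, then

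$$\Big\|\sum_jO_j\Psi\Big\|^2\le Ck\,\langle\Psi,(N^{\rm ex}+1)\Psi\rangle . \tag{27}$$

To see this, write $O=O(1-P)+(1-P)OP$. For the first term the bound follows from the triangle and Schwarz inequalities. Call $Z$ the sum of the second terms. Then $Z^\dagger$ is of the first type, and $Z^\dagger Z\le ZZ^\dagger+Ck$ because the commutator is a one-body operator.

We first show that the boxes within a cube have the same polarization. Apply (27) in the union of two boxes $b,b'\subset B$, with $P$ the projector on $u_\pm$ in that union and $\sum_jO_j=J_b-J_{b'}$.

The function $P_B\psi$ restricted to $b\cup b'$ lies in the range of $P$. Hence $\|(1-P)\psi\|^2\le\int_{b\cup b'}|(1-P_B)\psi|^2$. Averaged over the pairs $b,b'$, the depletion of the union is therefore at most $2(\ell/L)^3\langle N_B^{\rm ex}\rangle$. Summing over $k$ with the Schwarz inequality and using (26), we obtain

$$\overline{\langle|Y_b-Y_{b'}|\rangle}\le C\sqrt{o(1)+1/\bar M}=o(1).$$

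Together with (25), this shows that the mean $Y_B$ of the $Y_b$ in a cube satisfies $\overline{\langle{\rm dist}(Y_B,\mathcal M)\rangle}=o(1)$.

Now restrict to $X_B\le2$, where all the normalized observables are bounded. Write $O\simeq O'$ when $\overline{\|(O-O')\Psi\|^2}=o(1)$. Let $\hat\psi_\pm$ annihilate the two modes of $B$, and put $X_\pm=\hat\psi_\pm^\dagger\hat\psi_\pm/nL^3$. The matrix elements listed after (4), together with (26) and (27), give

$$Y_B\simeq X_+-X_-,\qquad \Sigma_B\simeq c\,(X_+-X_-),\qquad \rho_B\simeq\frac{s\,\hat\psi_+^\dagger\hat\psi_-}{nL^3}. \tag{28}$$

The adjoint of the last relation holds as well, and $X_++X_-\simeq1$.

The right sides of (28) commute with $N_B^{\rm ex}$. We may therefore apply (27) to one factor at a time in a product. Since $Y_B^2\simeq m^2$, we find

$$\Sigma_B^2\simeq c^2m^2,\qquad 4\rho_B^\dagger\rho_B\simeq4s^2X_+X_-\simeq s^2(1-m^2).$$

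If $\mathcal M$ is a single point, (28) also gives $\Sigma_B\simeq cm$. The left side of (15) does not depend on $\epsilon$, so (15) is proved.

## 5. Position of the Transition

### 5.1. Sequence of the phases

It remains to compare $T_\parallel$ and $T_\times$. At total momentum $2p_0\hat{\mathbf e}_x$, with $p_0=k_1$ or $0$, the kinetic energy of a pair of relative momentum $\mathbf q$ is

$$h_2(\mathbf q)=q^2+p_0^2+k_0^2(1+s^2)-2k_0p_0S_z+2sk_0^2S_x-k_0q_x(\sigma_{z,1}-\sigma_{z,2}), \tag{29}$$

where $\mathbf S=(\boldsymbol\sigma_1+\boldsymbol\sigma_2)/2$. Let $G=h_2^{-1}$. For bounded $V$, Eq. (9) says that $f=V\psi_\alpha$ obeys $w_\alpha=Gf$. Hence

$$T_\alpha=\big\langle\Phi_\alpha,(V^{-1}+G)^{-1}\Phi_\alpha\big\rangle , \tag{30}$$

where $V^{-1}+G$ is a quadratic form on the functions $f\in V^{1/2}L^2$.

We measure these functions by $\|f\|_V^2=\langle f,(V^{-1}+q^{-2})f\rangle$. They vanish for $r>r_0$, so for smooth $\phi$,

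$$|\langle\phi,f\rangle|\le C\|f\|_V\max_{r\le2r_0}\left(|\phi|+|\nabla\phi|\right).$$

In particular, the Fourier transform $\hat f$ and its derivatives are bounded by $C\|f\|_V$ on bounded sets. The support condition and the bound $h_2\le C(1+q^2)$ also give $\langle f,(V^{-1}+G)f\rangle\ge\|f\|_V^2/C$. None of these constants depends on the height of $V$. The results of this section therefore extend to unbounded potentials by truncation.

With $p=p_0+q_x$, the single-particle dispersion gives

$$h_2\ge q_\perp^2+\tfrac12\Big(\sqrt{p^2+s^2k_0^2}-k_0\Big)^2 .$$

Integrating $\|G\|^{6/5}$ over $\mathbf q_\perp$ leaves a singularity no worse than $|p^2-k_1^2|^{-2/5}$. Thus $G$ is locally bounded in $L^{6/5}$, uniformly for $0\le s\le1$, and is consequently continuous in $s$ in the local $L^1$ norm. At large $q$, $q^2G$ is uniformly continuous in $s$. It follows that the amplitudes (30) are continuous on the closed interval $[0,1]$.

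At $s=0$ the spin-orbit term can be gauged away. At $s=1$ the two values of $p_0$ coincide and $\Phi_0=\sqrt2\,\Phi_+$. Therefore

$$T_\parallel-T_\times\to4\pi(a-a')\quad(s\to0),\qquad T_\times/T_\parallel\to2\quad(s\to1). \tag{31}$$

For every interaction in our class with $a>a'$, the dilute gas is thus striped at small $\Omega$. For any $a'$, it is in the plane-wave phase just below $\Omega=2k_0^2$.

### 5.2. Short-range expansion of the amplitudes

We now take $k_0r_0\ll1$ and use $r_0$ as the unit of length. Put $\delta G=G-q^{-2}$. By scaling, the integral of $\|\delta G\|$ over $q\le10k_0$ is $O(k_0)$. For $q\ge10k_0$,

$$\delta G=k_0q_x(\sigma_{z,1}-\sigma_{z,2})/q^4+O(k_0^2/q^4). \tag{32}$$

The first term is odd in $\mathbf q$, so on the shell $10k_0\le q\le1$ it contributes only through $\hat f(\mathbf q)-\hat f(0)=O(q)$. For $q>1$ we have $\|\delta G\|\le Ck_0/q^2$. Hence $\delta G=O(k_0)$ as a form in the norm $\|\cdot\|_V$.

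Let $\xi$ be the triplet spinor $\Phi_\alpha$ at $\mathbf r_1=\mathbf r_2=0$. Put $d=a-a'$ and $\hat a=a-d\,|0\rangle\langle0|$, where $|0\rangle$ is the triplet state with $S_z=0$. The function $f_0=(V^{-1}+q^{-2})^{-1}\xi$ describes ordinary zero-energy scattering. It is a radial triplet function with $\hat f_0(0)=4\pi\hat a\xi$. Expanding (30) gives

$$T_\alpha=4\pi\,\xi^\dagger\hat a\xi+2\,{\rm Re}\langle f_0,\Phi_\alpha-\xi\rangle-\langle f_0,\delta G\,f_0\rangle+O(k_0^2).$$

The second term is $O(k_0^2)$, because the part of $\Phi_\alpha-\xi$ linear in $k_0$ is odd in $\mathbf r$. In the third term the odd part of (32) drops out, since it has no elements between triplets. Replacing $\hat f_0(\mathbf q)=\hat f_0(0)+O(q^2)$ by $\hat f_0(0)$ then costs $O(k_0^2)$ for $q\le1$. The region $q>1$ contributes $O(k_0^2)$ before and after this replacement. Restoring units,

$$\frac{T_\alpha}{4\pi}=\xi^\dagger\hat a\xi-4\pi\int\!\frac{d\mathbf q}{(2\pi)^3}\,(\hat a\xi)^\dagger\,\delta G\,(\hat a\xi)+O(k_0^2r_0^3), \tag{33}$$

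uniformly in $s$.

The remainder in fact carries a factor $s^2$, which matters when $\gamma$ is small. To prove this, keep $k_1$ fixed and let $s$ vary in a small complex disc. The zeros of $h_2$ then stay at $\mathbf q=0$ or $\pm k_1\hat{\mathbf e}_x$, according to the channel. At each zero a simple eigenvalue vanishes together with its gradient. This holds for real $s$, and hence by analyticity throughout the disc, and the Hessian remains close to its value $2\cdot\mathbb 1$ at $s=0$.

Thus $\|G\|$ is bounded by a constant times the inverse square distance to the zeros, and the estimates leading to (33) hold for its analytic continuation. The remainder is even in $s$, as conjugation by $\sigma_z\otimes\sigma_z$ shows. It vanishes at $s=0$, where the first term of (33) is exact and the integral is zero. The Schwarz lemma gives the factor $s^2$.

The integral in (33) is evaluated in the Appendix. The result is

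$$T_\parallel/4\pi=a-\tfrac12ds^2+k_0s^2\Lambda_\parallel+O(s^2k_0^2r_0^3), \tag{34}$$

$$T_\times/4\pi=a'+as^2+k_0s^2\Lambda_\times+O(s^2k_0^2r_0^3), \tag{35}$$

where

$$\Lambda_\times=a^2\Big(\sqrt{1+s^2}-s\,{\rm arsinh}\,s\Big)-\pi aa', \tag{36}$$

$$\Lambda_\parallel=\frac{d^2}2\big(\sqrt2\,c^2+s^2\big)-\frac4\pi\int_0^\infty\!dq\int_0^1\!dz\;\frac{z^2(a-\beta d)^2}{t-4\beta z^2}. \tag{37}$$

In the last formula $t=q^2+2$ and $\beta=(t^2-4c^2)/[t(t+2)]$.

### 5.3. Critical Raman coupling

With $\Lambda(s)=\Lambda_\parallel-\Lambda_\times$, the quantity that selects the phase is

$$\frac{T_\times-T_\parallel}{4\pi}=-d+s^2\Big[a+\tfrac12d-k_0\Lambda(s)+O(k_0^2r_0^3)\Big]. \tag{38}$$

Take $0<\gamma\le1$ and $k_0^2r_0^3\ll a$. Without the terms in $k_0$, Eq. (38) vanishes at $s_{\rm MF}^2=2\gamma/(1+2\gamma)\le2/3$, which reproduces (1). The function $\Lambda/a^2$ is bounded on $[0,1]$ and smooth for $s<1$. Hence every zero of (38) lies at

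$$\Omega^{\rm(I-II)}=\Omega_{\rm MF}\left[1+\frac{k_0\,\Lambda(s_{\rm MF})}{3a-a'}+O\!\left(\frac{k_0^2r_0^3}{a}\right)\right], \tag{39}$$

uniformly in $\gamma$. Below the window set by the error term the dilute gas is striped. Above it, and up to $2k_0^2$, the gas is in the plane-wave phase. The correction depends on the potentials only through $a$ and $a'$, and it does not vanish with the density.

As $\gamma\to0$ one has $\Lambda\to\pi a^2/2$, so that

$$\Omega^{\rm(I-II)}=\Omega_{\rm MF}\Big[1+\frac\pi4k_0a+O(\gamma k_0a)+O(k_0^2r_0^3/a)\Big]. \tag{40}$$

The Appendix also shows that $\Lambda(s_{\rm MF})$ is positive for $0<\gamma\le0.4$ and negative at $\gamma=1$. For small $k_0$ there is therefore an interval of Raman couplings in which mean-field theory predicts the wrong phase, however dilute the gas. It underestimates the stripe region in the first case and overestimates it in the second.

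The Monte Carlo study [12] used $\gamma=0.4$ and increased $a$ at fixed $n/k_0^3$, so that $k_0a$ grew together with the gas parameter. Equation (39) shows that a shift of the sign found there already arises from two-body physics. Their values of $k_0a$ are too large for a quantitative comparison.

For the $^{87}$Rb parameters of Ref. [6], $k_0a\approx0.030$, and (40) gives a shift of $2.3\%$. This estimate assumes that the universal term also describes real atomic potentials, which are not purely repulsive.

## 6. Conclusion

We have derived the low-density phase diagram of a Raman-coupled Bose gas from its many-body Hamiltonian, without a mean-field approximation or an ansatz for the ground state. The amplitudes $T_\parallel$ and $T_\times$ determine the energy, the fringe contrast, the polarization and the critical detuning at any value of $k_0a$. The exact dilute boundary between the stripe and plane-wave phases is $T_\parallel=T_\times$. The mean-field formula is its limit for $k_0a\to0$, and Eq. (39) gives the first correction.

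The results are asymptotic in the density, so they do not reach the tricritical point of Refs. [5,6] or establish a singularity of the energy at fixed $n>0$. Order is proved up to any fixed multiple of the healing length, and not at infinite distance. Infinite-range condensation has recently been announced for spinless hard spheres [22], and the corresponding question for the stripes remains open.

## Appendix A. Coefficients in the scattering amplitudes

We set $k_0=1$ and write $\Gamma=-4\pi\int d\mathbf q\,(2\pi)^{-3}\,\delta G$, restricted to the triplet states. A scalar propagator $(q^2+\kappa^2)^{-1}$ gives $\Gamma=\kappa$.

**Opposite minima.** Here $\xi=s|e\rangle-|0\rangle$, with $|e\rangle=(|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle)/\sqrt2$. Thus $\hat a\xi=as|e\rangle-a'|0\rangle$. Integration over $\mathbf q_\perp$ gives

$$\Gamma=\frac1{2\pi}\int dq_x\,\ln\!\big[h_2(q_x\hat{\mathbf e}_x)/q_x^2\big].$$

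Let $\omega=\sqrt{q_x^2+s^2}$, and use the basis formed by $|e\rangle$, $|0\rangle$ and the singlet. The eigenvalues of $h_2$ are $(\omega\pm1)^2$ and $\omega^2+1$, with eigenvectors $(s,\pm\omega,-q_x)/(\sqrt2\,\omega)$ and $(q_x,0,s)/\omega$. Hence

$$\Gamma_{00}=\int\frac{dq_x}{2\pi}\ln\frac{|q_x^2-c^2|}{q_x^2}=0,\qquad \Gamma_{e0}=\int\frac{dq_x}{2\pi}\,\frac s\omega\ln\Big|\frac{\omega+1}{\omega-1}\Big|=\frac{\pi s}2,$$

$$\Gamma_{ee}=\sqrt{1+s^2}+\int\frac{dq_x}{2\pi}\,\frac{s^2}{\omega^2}\ln\frac{|q_x^2-c^2|}{q_x^2+1+s^2}=\sqrt{1+s^2}-s\,{\rm arsinh}\,s .$$

For $\Gamma_{e0}$ we used $\int dq_x\,\omega^{-1}\ln[(\omega+k)/(\omega-k)]=2\pi\arcsin(k/s)$, whose real part is $\pi^2$ for $k\ge s$. For $\Gamma_{ee}$ we used $\int dq_x\,\omega^{-2}\ln(q_x^2+\kappa^2)=(2\pi/s)\ln(s+\kappa)$ and $|s+ic|=1$. These values give (35) and (36).

**Same minimum.** On the triplet states define

$$G_t=\big[t+2(sS_x-cS_z)\big]^{-1},\qquad t=q^2+2 .$$

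Its eigenvalues are $1/q^2$, $1/(q^2+2)$ and $1/(q^2+4)$. The first eigenvector is $\xi$, with $\langle0|\xi\rangle=-s/\sqrt2$. The weights of $|0\rangle$ on the three eigenvectors are $s^2/2$, $c^2$ and $s^2/2$. With $v=\hat a\xi=a\xi+(sd/\sqrt2)|0\rangle$, it follows that

$$\langle0|G_t|0\rangle=\frac\beta{q^2},\qquad \langle0|G_t|v\rangle=-\frac{s\,(a-\beta d)}{\sqrt2\,q^2}.$$

The singlet has energy $t$ and couples only to $|0\rangle$, with matrix element $-2q_x$. Eliminating it gives, with $z=q_x/q$,

$$v^\dagger Gv=v^\dagger G_tv+\frac{2s^2z^2(a-\beta d)^2}{q^2\,(t-4\beta z^2)} .$$

The two terms produce the two terms of (37), multiplied by $s^2$. As a check, at $s=1$ the double integral is elementary and gives $\Lambda_\times=2\Lambda_\parallel$, as (31) requires.

**Sign of the correction.** For $s=0$ and $d=0$, the substitution $q\mapsto q-2/q$ gives

$$\Lambda_\parallel=-2a^2\int_0^1\frac{z^2\,dz}{\sqrt{2-z^2}}=\Big(1-\frac\pi2\Big)a^2 .$$

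Since $\Lambda_\times=(1-\pi)a^2$, we obtain $\Lambda=\pi a^2/2$.

For $\gamma\le0.4$ and $s=s_{\rm MF}$, we have $a'\ge3a/7$ and $c^2>1/2$. Then $1-2/t\le\beta\le\min(1,t/6)$ for all $t\ge2$. The term subtracted in (37) is at most

$$\int_0^1\frac{z^2\,dz}{1-2z^2/3}\;\cdot\;\frac4\pi\int_0^\infty\frac{(a'+2d/t)^2}{t}\,dq\ \le\ 0.87\left(aa'+\tfrac38d^2\right).$$

The bracket in (36) is at most one, and $\sqrt2c^2+s^2>1.2$. Therefore $\Lambda\ge2.27\,aa'+0.27\,d^2-a^2$. This expression increases with $a'$ and exceeds $0.06\,a^2$ at $a'=3a/7$.

For $\gamma=1$ we have $a'=0$ and $s_{\rm MF}^2=2/3$. Dropping the negative term in (37) gives $\Lambda_\parallel<0.57\,a^2$, while $\Lambda_\times>0.68\,a^2$. Hence $\Lambda<0$.
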